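\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{-3ex}{-2mm}{\normalfont\bfseries}}
\makeatother
\numberwithin{equation}{subsection}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\el}[1]{\langle #1\rangle}
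\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\centerline{\Large\bf Noetherianity and simplicity of Hecke algebras}
\vskip 2mm
\centerline{\Large\bf of crystallographic groups}
\vskip 6mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the Hecke algebra of a complex crystallographic group is
Noetherian and prime for all values of its parameters. This includes the
generalized double affine Hecke algebras of types $\wt E_6$, $\wt E_7$,
$\wt E_8$ and arbitrary rank, whose spherical subalgebras turn out to be
domains. We also prove a Bernstein inequality, and deduce that these
algebras are simple when the quantum parameter is multiplicatively
independent of the other parameters.
\end{abstract}

\section{Introduction}

\subsection{}\label{s11}
Etingof \cite{E} attached Hecke algebras to complex orbifolds, extending
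the construction of \cite{BMR} for finite reflection groups. We need
the case of flat orbifolds.

Let $X$ be a Euclidean affine space of dimension $d$, with space of
translations $V$, and let $\G$ be a discrete group of isometries of $X$.
We always assume that \emph{no element of the group is a reflection in a
real hyperplane}. Write $X_\G$ for the set of points with trivial
stabilizer. Its complement is a locally finite union of affine subspaces
of codimension at least $2$. A \emph{mirror} is a subspace $Y$ of
codimension $2$ which is the fixed set of an element of $\G$. Its
pointwise stabilizer is a cyclic group of rotations, of order $m=m_Y$.
A point of $Y$ is \emph{general} if its stabilizer is this group. Take a
disc orthogonal to $Y$, centered at a general point of $Y$, and contained
in $X_\G$ apart from its center. An arc of angle $2\pi/m$ on its boundary,
with either orientation, is called an \emph{elementary arc}.

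If $\g,\delta$ are paths in $X_\G$ and $\delta$ begins in the orbit of the
endpoint of $\g$, then $\g\delta$ denotes $\g$ followed by the translate
of $\delta$ which begins at that endpoint. Homotopies fix endpoints.

Now let $G$ be a crystallographic group, that is, a discrete and
cocompact one. Let $\La$ be its lattice of translations and
$W=G/\La\subset O(V)$. Fix $x\in X_G$. The braid group $B=\pi_1(X_G/G)$
consists of the homotopy classes of paths in $X_G$ from $x$ to $Gx$. It
maps onto $G$, with kernel $P=\pi_1(X_G)$. A \emph{meridian} is an element
$T=\alpha\epsilon\alpha^{-1}\in B$ with $\epsilon$ an elementary arc. The
loops $T^m$ generate $P$.

\begin{definition}\label{dhu}
Suppose that $X$ is a Hermitian affine space on which $G$ acts
holomorphically. Let $\kk$ be a commutative ring, and let
$u_{Y,1},\dots,u_{Y,m_Y}\in\kk^\times$ depend only on the $G$-orbit of the
mirror $Y$. The algebra $H_u(G)$ is the quotient of $\kk B$ by the
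relations $\prod_j(T-u_{Y,j})=0$, one for each counterclockwise meridian
$T$ around each mirror $Y$.
\end{definition}

\subsection{}\label{s12}
The main example is $G=S_n\ltimes(\Z_\ell\ltimes\Z^2)^n$ acting on $\C^n$,
where $\ell=2,3,4,6$. The quotient of $\C$ by $\Z_\ell\ltimes\Z^2$ is a
sphere with cone points, whose orders $m_k$ are $(2,2,2,2)$, $(3,3,3)$,
$(2,4,4)$, $(2,3,6)$ respectively. Give the parameters
$u_{k1},\dots,u_{km_k}\in\C^\times$ to the mirrors on which a coordinate
lies over the $k$-th cone point, and the parameters $t,-t^{-1}$ to the
remaining mirrors. Then $H_u(G)$ is the \emph{generalized double affine
Hecke algebra} $H_n(u,t)$ of type $\wt D_4,\wt E_6,\wt E_7,\wt E_8$,
defined by Etingof, Gan and Oblomkov \cite{EGO}. Its quantum parameter is
$$q=\prod_{k,j}u_{kj}^{-\ell/m_k}.$$

These algebras are multiplicative versions of the symplectic reflection
algebras of \cite{EG}. The latter are Noetherian and prime, and their
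spherical subalgebras are domains, because they have a filtration whose
associated graded algebra is a skew group ring. They are also simple for
generic parameters \cite{L}. It is a basic problem to decide whether the
same holds in the multiplicative case. For $n=1$, Etingof, Oblomkov and
Rains \cite{EOR} found filtrations with explicit associated graded
algebras, partly by computer. In type $\wt D_4$ one has Sahi's algebra
\cite{Sa}, which, like Cherednik's algebras \cite{Ch}, can be studied
through its polynomial representation. No such representation is known
in type $\wt E$, and for $n>1$ the structural properties considered in
\cite{EGO} were left as conjectures. We know of no earlier proof that
these algebras are Noetherian. (Rains \cite{R} raises the question of
Noetherianity for elliptic analogues, which we do not treat.)

We solve this problem for all complex crystallographic groups. In
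\S\ref{s3} we show that $H_u(G)$ is Noetherian whenever $\kk$ is. Over a
field it is prime, of Gelfand--Kirillov dimension $d$, and its spherical
subalgebras are domains. No condition on the parameters is needed. In
\S\ref{s4} we prove a Bernstein inequality and a sufficient condition for
simplicity. For $H_n(u,t)$ the outcome is as follows. \emph{If no positive
power of $q$ lies in the group generated by $t$ and the ratios
$u_{kj}/u_{kj'}$, then $H_n(u,t)$ is simple, each nonzero module has
Gelfand--Kirillov dimension at least $n$, and finitely generated modules
of dimension $n$ have finite length.}

\subsection{}\label{s13}
The proofs are inductive and require a wider class of algebras. Let $G$
be any crystallographic group as in \S\ref{s11}, and let $\wt G$ be a
central extension of $G$ by $\kk^\times$. Commutators in $\wt G$ give an
alternating pairing $\omega:\La\times\La\to\kk^\times$. The group
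$\wt B=B\times_G\wt G$ contains $P=P\times\{1\}$. Let $\kk\wt B$ denote
its group algebra with the central $\kk^\times$ identified with the scalars.

\begin{definition}\label{dh}
A \emph{Hecke algebra of $\wt G$} is a quotient $H$ of $\kk\wt B$ in which
every meridian $T$, with a lift $\wt T\in\wt B$, satisfies some relation
\begin{equation}\label{hecke}
T^m=1+a_1\wt T+\dots+a_{m-1}\wt T^{m-1},\qquad a_j\in\kk .
\end{equation}
Here $T^m$ is regarded as an element of $P$. Thus $T^m=c\,\wt T^m$ for some
$c\in\kk^\times$.
\end{definition}

Any quotient of $H$ is again a Hecke algebra of $\wt G$. Inversion in
$\wt B$ shows that $H^{\rm op}$ is a Hecke algebra of the opposite
extension, whose pairing is $\omega^{-1}$.

\begin{example}\label{exu}
In the setting of Definition \ref{dhu}, put
$c_Y=(-1)^{m_Y-1}\prod_ju_{Y,j}$. Linking numbers define a $B$-invariant
character $\chi(p)=\prod_Yc_Y^{{\rm lk}(p,Y)}$ of $P$. Let $\wt G$ be the
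quotient of $B\times\kk^\times$ by $\{(p,\chi(p)^{-1})\mid p\in P\}$. Then
$\kk\wt B\simeq\kk B$, and $p\in P\subset\wt B$ corresponds to
$\chi(p)^{-1}p$. Hence $H_u(G)$ is a Hecke algebra of $\wt G$. The scalar
$\omega(\la,\mu)$ is the value of $\chi$ on the boundary of a generic
parallelogram with sides $\la,\mu$.
\end{example}

\subsection{}
Our method is to filter $H$ by the length of paths in a $W$-invariant
\emph{polyhedral} norm. The terms $a_j\wt T^j$ in (\ref{hecke}) then become
terms of lower order, as the reflections do in the relations of \cite{EG}.
They are represented by folded paths, which resemble those of \cite{KM}.
Section \ref{s2} contains the necessary geometry. A different geometric
model of orbifold Hecke algebras, through wrapped Fukaya categories, is
given in \cite{HKTY}.

When $W=1$, the algebra $\kk\wt B$ is a quantum torus. Our Bernstein
inequality is then due to Brookes and Groves \cite{BG,Br}, following
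McConnell and Pettit \cite{MP}. From their work, and from Bieri and
Strebel \cite{BS}, we take the idea of studying a module at infinity in a
given direction. The passage to the stabilizer of that direction is
analogous to the restriction functors of \cite{BE}.

\section{Straightening}\label{s2}

\subsection{}
Let $\G$ be as in \S\ref{s11}, with linear parts in a finite group
$W\subset O(V)$. A \emph{gauge} is a function
$N(v)=\max_{\xi\in\Xi}(\xi,v)$, where $\Xi\subset V$ is nonempty, compact
and $W$-stable. Put $\|N\|=\max_{\xi\in\Xi}|\xi|$. Gauges are subadditive
and $W$-invariant. Examples are the Euclidean norm and the gauge $N_\xi$
of a single orbit $W\xi$.

For a polygonal path $\g$ with legs $v_1,\dots,v_r\in V$, put
$\ell_N(\g)=\sum N(v_i)$, and let $\ell(\g)$ be its Euclidean length.
Write $\delta\preceq\g$ if $\ell_N(\delta)\le\ell_N(\g)$ for \emph{all}
gauges $N$.

For $a,b\in X_\G$, let $\PP(a,b)$ be the set of paths in $X_\G$ from $a$
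to $\G b$. The pair $(a,b)$ is \emph{regular} if all the segments
$[a,hb]$, $h\in\G$, lie in $X_\G$. This condition is symmetric. For a given
$a$ it holds for all $b$ outside countably many hyperplanes.

A \emph{pencil} is a family $\g_j=\alpha\epsilon^j\beta$, $j\in\Z$, in
$\PP(a,b)$, where $\epsilon$ is an elementary arc around a mirror $Y$. A
subset of $\PP(a,b)$ is \emph{closed} if it is a union of homotopy classes
and contains every pencil of which it contains $m_Y$ consecutive terms.
The \emph{closure} of a set is the smallest closed set containing it. For
fixed paths $\alpha,\beta$, the preimage of a closed set under
$\delta\mapsto\alpha\delta\beta$ is closed.

\begin{proposition}\label{straight}
If $(a,b)$ is regular, then every polygonal path $\g\in\PP(a,b)$ lies in
the closure of the set of segments $[a,hb]\preceq\g$.
\end{proposition}

The inductive step is a minimal length argument.

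\begin{lemma}\label{minimal}
Let $Z\subset X$, and assume Proposition \ref{straight} for the
stabilizers $\G_z$ of all $z\notin Z$. Let $(a,b)$ be regular,
$\g\in\PP(a,b)$ polygonal, and $\ve>0$. Let $S$ be a closed set which
contains each segment $[a,hb]$ such that
\begin{equation}\label{near}
N(hb-a)\le\ell_N(\g)+\ve\|N\|\quad\text{for all gauges }N.
\end{equation}
If $\g\notin S$, then there are $z\in Z$ and $g\in\G$ such that
$$N(z-a)+N(gb-z)\le\ell_N(\g)+\ve\|N\|\quad\text{for all gauges }N.$$
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of polygonal $\delta\in\PP(a,b)$ for which
there is an $\ve'<\ve$ with $\ell_N(\delta)\le\ell_N(\g)+\ve'\|N\|$ for
all $N$. It contains $\g$. It is stable under small displacements of
interior vertices and under passage from $\delta$ to $\delta'\preceq\delta$.
Let $R$ be the infimum of $\ell$ on $\mathcal A\smallsetminus S$. Choose
$\delta_i:[0,1]\to X$ in $\mathcal A\smallsetminus S$, of constant speeds
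tending to $R$. Passing to a subsequence, we may assume that they all end
at the same point $gb$ and converge uniformly to an $R$-Lipschitz path
$\delta$. If $\delta$ meets $Z$, the conclusion follows from
subadditivity. Assume that it does not.

Fix $t_0\in[0,1]$ and put $z=\delta(t_0)$. Let $D$ be an open ball centered
at $z$ such that every element of $\G$ with a fixed point in $D$ lies in
$\G_z$. Let $D'$ be the concentric ball of half the radius. Choose a
neighborhood $[t_1,t_2]\ne[0,1]$ of $t_0$ in $[0,1]$ which $\delta$ maps
into $D'$. We claim that
\begin{equation}\label{taut}
|h\delta(t_2)-\delta(t_1)|\ge R(t_2-t_1)\quad\text{for some }h\in\G_z .
\end{equation}

Suppose not. For large $i$, cut $\delta_i$ at $t_1,t_2$ and write
$\delta_i=\alpha\delta'\beta$, where $\delta'$ runs in $D'$ from $a'$ to
$b'$. After an arbitrarily small displacement of $a'$ or $b'$, the pair
$(a',b')$ is regular for $\G_z$. So $\delta'$ lies in the closure, formed
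for $\G_z$, of the segments $[a',hb']\preceq\delta'$ with $h\in\G_z$.

Let $\varphi:X\to D$ be a radial homeomorphism which is the identity on
$D'$. It commutes with $\G_z$ and maps $X_{\G_z}$ onto $D\cap X_\G$. On
the circle carrying an elementary arc it acts as a homothety with center
$z$, so it takes elementary arcs for $\G_z$ to elementary arcs for $\G$.
Thus $\sigma\mapsto\alpha\varphi(\sigma)\beta$ preserves homotopies and
pencils. It follows that $\delta_i$ lies in the closure of the paths
$\alpha[a',hb']\beta$ with $[a',hb']\preceq\delta'$. These belong to
$\mathcal A$. Since (\ref{taut}) fails, their Euclidean lengths are less
than $R$ when $i$ is large. Hence they lie in $S$, and so does $\delta_i$.
This contradiction proves (\ref{taut}).

The path $\delta|_{[t_1,t_0]}$ followed by $h\delta|_{[t_0,t_2]}$ is
$R$-Lipschitz. By (\ref{taut}) it is a segment traversed at speed $R$. As
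$t_0$ was arbitrary, $\delta$ is polygonal, and at each vertex $z$ an
element of $\G_z$ takes the outgoing velocity to the incoming one.
Unfolding the vertices one at a time, we get a segment from $a$ to $\G b$,
each point of which is $\G$-conjugate to the corresponding point of
$\delta$. By regularity, $\delta$ lies in $X_\G$. So all the groups $\G_z$
above are trivial and $\delta=[a,gb]$. Since $\delta\preceq\delta_i$, this
segment is in $S$. But it is homotopic to $\delta_i$ for large $i$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{straight}]
There are only finitely many segments $[a,hb]$ of bounded length. Hence
we may choose $\ve$ so small that (\ref{near}) implies $[a,hb]\preceq\g$.
Let $S$ be the closure of the set of segments $[a,hb]\preceq\g$. By Lemma
\ref{minimal} with $Z=\varnothing$, it suffices to treat finite groups. We
use induction on $|\G|$, the trivial group being obvious. Let $Z=X^\G$, so
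that the Lemma applies.

We first show that the closure of the set of \emph{all} segments is
$\PP(a,b)$. If $Z$ has codimension $2$, it is the only mirror, and the
homotopy class of a path is determined by its total angle around $Z$. All
classes are represented in one pencil. The segments represent the
classes with angle in $(-\pi,\pi)$. These are $m_Z$ consecutive terms,
because regularity excludes the angles $\pm\pi$.

Suppose $Z$ has codimension at least $3$. The function
$\rho(c)=\min_{z\in Z}(|z-a|+|c-z|)$ is continuous and $\G$-invariant. By
the Lemma, if $(a,c)$ is regular, then a polygonal path in $\PP(a,c)$ of
length less than $\rho(c)$ lies in the closure of the segments. Put
$$\Omega=\{c\in X_\G\mid |hc-a|<\rho(c)\text{ for all }h\in\G\}.$$
This open set contains $\G b$. Its complement is covered by the fixed
spaces of the nontrivial elements and the translates of the affine span
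of $a$ and $Z$, all of codimension at least $2$. So any path in $\PP(a,b)$
is homotopic to a polygonal path with vertices $a,c_0,\dots,c_r$ which lies
in $\Omega$ from $c_0$ on. Subdividing and perturbing, we may assume that
all $(a,c_i)$ are regular and that
$$|hc_{i+1}-a|+2|c_{i+1}-c_i|<\rho(c_{i+1})\quad\text{for all }h,i.$$
Then every path $[a,hc_i][c_i,c_{i+1}]$ is shorter than $\rho(c_{i+1})$.
By induction on $i$, the part of our path which ends at $c_i$ lies in the
closure of the segments in $\PP(a,c_i)$. This proves the assertion.

Finally, suppose $\g\notin S$, and take $z,g$ as in the Lemma. As $\G$
fixes $z$, for each $h\in\G$ we have
$$N(hb-a)\le N(z-a)+N(hb-z)=N(z-a)+N(gb-z).$$
So all segments satisfy (\ref{near}), and $S=\PP(a,b)$. This is absurd.
\end{proof}

\subsection{}\label{s22}
From now on, $H$ is a Hecke algebra of $\wt G$, and $\PP$ refers to $G$.
Definition \ref{dh} does not depend on the base point. We choose $x$ and
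a second point $y$ generically, so that $(x,y)$ is regular and
$[x,x+\la]\subset X_G$ for all $\la\in\La$. Fix a lift $\wt g\in\wt G$ of
each $g\in G$, and a path in $X_G$ from $y$ to $x$.

A path $\g$ from $x$ to $gx$ defines an element $(\g,\wt g)$ of $\wt B$.
Denote its image in $H$ by $\el\g$. For $\g\in\PP(x,y)$, define $\el\g$ by
appending the fixed path. Then $\el\alpha\el\g\in\kk^\times\el{\alpha\g}$
for $\alpha\in\PP(x,x)$, with a scalar that depends only on the
endpoints. Put
$$v_g=gy-x,\qquad b_g=\el{[x,gy]}\qquad(g\in G).$$
For a pencil $(\g_j)$ in $\PP(x,y)$, relation (\ref{hecke}) gives
\begin{equation}\label{skein}
\el{\g_{i+m}}-\el{\g_i}\in\kk\el{\g_{i+1}}+\dots+\kk\el{\g_{i+m-1}} .
\end{equation}
Hence the paths $\g$ with $\el\g$ in a given $\kk$-submodule of $H$ form
a closed set, and Proposition \ref{straight} implies the following.

\begin{corollary}\label{span}
For a polygonal $\g\in\PP(x,y)$, the element $\el\g$ is a linear
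combination of the $b_g$ with $[x,gy]\preceq\g$. In particular, the $b_g$
span $H$. \qed
\end{corollary}

We say that $H$ is \emph{flat} if the $b_g$ form a basis. The passage from
a spanning set to a basis is the usual one, cf.\ \cite{BMR}.

\begin{corollary}\label{flat}
The algebra $H_u(G)$ is flat.
\end{corollary}

\begin{proof}
By base change, we may take $\kk$ to be the ring of Laurent polynomials
over $\Z$ in the $u_{Y,j}$. Embed it in $\C[[\tau]]$ by
$u_{Y,j}\mapsto e^{2\pi{\rm i}j/m_Y}e^{\tau_{Y,j}}$. By
\cite[Theorem 3.7]{E}, the resulting formal Hecke algebra is a flat
(topologically free) deformation of $\C G$ over $\C[[\tau]]$, because $X$
is contractible. The images of the $b_g$ reduce to the basis $G$ of
$\C G$, up to units. So they are linearly independent.
\end{proof}

\subsection{}\label{s23}
Let $N$ be the gauge of a \emph{finite} $W$-stable set $\Xi$, and let
$\xi\in\Xi$. Consider the open convex cone
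$$C=C_\xi=\{v\in V\mid(\xi,v)>(\xi',v)\text{ for all }
\xi'\in\Xi\smallsetminus\{\xi\}\}.$$
Let $G'\subset G$ be the group of elements whose linear part fixes $\xi$.
A polygonal path is \emph{positive} if all its velocities lie in $C$. A
positive path from $a$ to $b$ has $N$-length $(\xi,b-a)$. Two positive
paths are \emph{equivalent} if they are homotopic through positive paths
in $X_{G'}$. The next lemma says that positive paths cross the mirrors
which do not belong to $G'$ freely, up to terms of lower order.

\begin{lemma}\label{cross}
Let $\g,\g'$ be equivalent positive paths in $X_G$ from $a$ to $b$. There
is a finite set $\Delta\subset\PP(a,b)$ of polygonal paths, of $N$-length
less than $(\xi,b-a)$, such that
$$\el{\alpha\g\beta}-\el{\alpha\g'\beta}\in
\sum_{\delta\in\Delta}\kk\el{\alpha\delta\beta}
\quad\text{for all }\alpha\in\PP(x,a),\ \beta\in\PP(b,y).$$
\end{lemma}

\begin{proof}
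By compactness and the convexity of $C$, the homotopy can be replaced by
finitely many linear interpolations. After a common subdivision, it is a
motion of the vertices of a positive path in $X_{G'}$, during which the
first and last legs stay in $X_G$. The tuples of interior vertices subject
to these conditions form an open subset of a power of $X$. Each of the
following occurs on a locally semialgebraic subset of codimension at
least $2$: a vertex lies on a mirror; a leg meets a fixed subspace of
codimension at least $3$; the path meets the mirrors twice. Perturbing
the motion, we may thus assume that the path leaves $X_G$ at only
finitely many moments. At each of them it does so in a single point $o$,
which is a general point of a mirror $Y$ and is interior to a leg whose
direction $v$ is not parallel to $Y$.

Consider such a moment. Let $s\in G$ be a rotation by $2\pi/m$ around $Y$,
and let $\ve>0$ be small. For $0\le j\le m$, define $\g_j$ as follows. Go
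along the path to $o-\ve v$, then around $Y$ through the angle
$-\pi+2\pi j/m$ to $o+\ve s^jv$, and then along the image under $s^j$ of
the rest of the path. Up to homotopy, the $\g_j$ are consecutive terms of
a pencil. The paths just before and just after the crossing are each
homotopic to $\g_0$ or $\g_m$.

For $0<j<m$, we may go around $Y$ along the chord $\ve(v+s^jv)$. Since
$o\in X_{G'}$, we have $s^j\xi\ne\xi$. The maximum defining $N(v)$ is
attained only at $\xi$, and the one defining $N(s^jv)$ only at $s^j\xi$.
Therefore
$$N(v+s^jv)<N(v)+N(s^jv)=2N(v),$$
and $\ell_N(\g_j)<(\xi,b-a)$. Let $\Delta$ consist of these paths $\g_j$,
for all the crossings, and apply (\ref{skein}).
\end{proof}

If $\xi$ has trivial stabilizer in $W$, then $X_{G'}=X$. In that case any
two positive paths with the same endpoints are equivalent.

\section{Noetherian property}\label{s3}

\subsection{}
In this section, $\Xi$ is a finite $W$-stable subset of the lattice dual
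to $\La$, on which $W$ acts freely, and which is the set of vertices of a
polytope with $0$ in its interior. Such sets exist because rational
vectors with trivial stabilizer are dense. The gauge $N$ of $\Xi$ is
positive away from $0$, and the closed cones
$\overline C_\xi=\{v\mid N(v)=(\xi,v)\}$ are rational.

The linear part of the affine function $(x,y)\mapsto(\xi,gy-x)$
determines both $\xi\in\Xi$ and the coset $\La g$. So for generic $x,y$
and $\xi,\xi'\in\Xi$,
\begin{equation}\label{ties}
(\xi,v_g)=(\xi',v_h)\quad\text{implies}\quad\xi=\xi',\ \ \La g=\La h .
\end{equation}
We assume this. In particular, each $v_g$ lies in an open cone $C_\xi$.

For $r\in\R$, let $F_rH$ be the span of the $\el\g$ with $\g\in\PP(x,y)$
polygonal and $\ell_N(\g)\le r$. Define $F_{<r}H$ likewise, and put
$\gr H=\bigoplus_rF_rH/F_{<r}H$. By Corollary \ref{span}, $F_rH$ is
spanned by the finitely many $b_g$ with $N(v_g)\le r$. So $\gr H$ is
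spanned by the classes $\bar b_g$, of degree $N(v_g)$.

For $\la\in\La$, put $t_\la=\el{[x,x+\la]}$. Left multiplication by
$t_\la$ induces an operator $Z_\la$ of degree $N(\la)$ on $\gr H$.

\begin{lemma}\label{shift}
Let $v_g\in C_\xi$. If $\la\in\overline C_\xi$, then
$Z_\la\bar b_g=c\,\bar b_{\la g}$, where $c\in\kk^\times$ is given by
$\wt\la\,\wt g=c\,\wt{\la g}$. Otherwise $Z_\la\bar b_g=0$.
\end{lemma}

\begin{proof}
We have $t_\la b_g=c\el\g$, where $\g$ has the two legs $\la$ and $v_g$.
If $\la\in\overline C_\xi$, move the middle vertex slightly in the
direction $v_g$. The path becomes positive, and Lemma \ref{cross} compares
it with $[x,\la gy]$. If $\la\notin\overline C_\xi$, then
$N(\la+v_g)<N(\la)+N(v_g)$. Cutting the corner by a short chord parallel
to $\la+v_g$ gives a homotopic path of smaller $N$-length.
\end{proof}

We can now prove our first theorem.

\begin{theorem}\label{noeth}
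Over a commutative Noetherian ring $\kk$, every Hecke algebra of $\wt G$
is left and right Noetherian. In particular, so are $H_u(G)$ and $H_n(u,t)$.
\end{theorem}

\begin{proof}
By Gordan's lemma, there are nonzero $\la_1,\dots,\la_s\in\La$ which
include generators of each monoid $\overline C_\xi\cap\La$. By Lemma
\ref{shift}, the operators $Z_{\la_i}$ make $\gr H$ a graded module over
$$A=\kk\langle z_1,\dots,z_s\rangle/
\big(z_iz_j-\omega(\la_i,\la_j)z_jz_i\big),\qquad
\deg z_i=N(\la_i)\in\Z_{>0}.$$
This is an iterated skew polynomial ring over $\kk$, so it is Noetherian.

Fix $\xi$ and a coset of $\La$, and let $g$ range over the elements of the
coset with $v_g\in C_\xi$. The vectors $((\xi-\xi',v_g))_{\xi'\in\Xi}$ lie
in a translate of $\Z_{\ge0}^\Xi$. By Dickson's lemma, there are finitely
many such $g$ from which all the others are obtained by left
multiplication by $\overline C_\xi\cap\La$. Lemma \ref{shift} now shows
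that $\gr H$ is a finitely generated $A$-module.

For a left ideal $L$, with the induced filtration, $\gr L$ is an
$A$-submodule of $\gr H$. The filtration jumps only at a discrete set of
nonnegative numbers. So a strict inclusion of left ideals gives a strict
inclusion of submodules, and $H$ is left Noetherian. The same argument
applies to $H^{\rm op}$.
\end{proof}

\subsection{}
For the rest of the paper, $\kk$ is a field. A finitely generated
$H$-module $M\ne0$ can be written as a subquotient of a finite direct sum
of copies of $H$. Give it the induced filtration.

\begin{proposition}\label{growth}
The number $\GK M$ is an integer, at most $d$, and
$$\dim F_rM\sim\mult(M)\,r^{\GK M}\qquad(r\to\infty).$$
The positive rational number $\mult(M)$ depends only on $M$, and its
denominator divides an integer independent of $M$. In a short exact
sequence, the dimension of the middle term is the larger of the other
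two, and multiplicities in that dimension are additive.
\end{proposition}

\begin{proof}
The $A$-module $\gr M$ is finitely generated. It is a finite direct sum of
submodules with degrees in a single coset of $\Z$. The $z_i$ are normal,
so the Hilbert--Serre argument applies. Up to a shift, the Hilbert series
of each summand is an integral polynomial divided by $(1-t^L)^s$, where
$L=\prod_i\deg z_i$. Hence $\dim F_rM\sim cr^\nu$, where $\nu$ is an
integer and $L^ss!\,c$ is a positive integer. We have $\nu\le d$ because
$\dim F_rH=O(r^d)$.

Each element of $H$ shifts the filtration by a bounded amount. On the
other hand, $F_rM$ lies in the span of the monomials of degree at most
$r$ in the $t_{\la_i}$, applied to a fixed finite subset of $M$. It
follows that $\nu=\GK M$, and that two presentations of $M$ give
filtrations which differ by at most a bounded shift. So $c$ depends only
on $M$. For the last assertion, use the induced filtrations on a
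submodule and on the quotient.
\end{proof}

\subsection{}
To study ideals, we have to move leading terms from one cone to another.

\begin{lemma}\label{move}
Let $a=\sum a_gb_g$ be a finite sum with not all $a_g$ zero, and let
$\xi\in\Xi$. There is $f\in\wt B$ such that
$$fa\in\sum_{g\in I}a'_gb_g+F_{<r}H,$$
where $I$ is a nonempty finite subset of one coset of $\La$, and
$a'_g\ne0$, $v_g\in C_\xi$, $N(v_g)=r$ for $g\in I$. If $fa$ is replaced
by $faf'$ with suitable $f,f'\in\wt B$, then the coset may be prescribed.
\end{lemma}

\begin{proof}
Let $C'_{w\xi}\supset C_{w\xi}$ be the cones of the gauge $N_\xi$. Let
$I_0$ be the set of $g$ which maximize $N_\xi(v_g)$ subject to $a_g\ne0$.
By (\ref{ties}), the elements $g\in I_0$ have the same linear part
$w_0$, and their vectors $v_g$ lie in the same cone $C'_{w\xi}$.

For the second assertion, choose $h'\in G$ in any desired coset and a
polygonal path $\beta$ in $X_G$ from $y$ to $h'y$ with legs in
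$w_0^{-1}C'_{w\xi}$. For the first, take $h'=1$ and omit $\beta$. Choose
$h\in G$ with linear part $w^{-1}$ such that $hx-x$ and all the $v_{hgh'}$,
$g\in I_0$, lie in $C_\xi$. Let $\alpha$ be a polygonal path in $X_G$ from
$x$ to $hx$ with legs in $C_\xi$. For $g\in I_0$, the path
$\alpha[x,gy]\beta$ has its legs in $C'_\xi$, and its $N_\xi$-length $r_0$
does not depend on $g$. For the other $g$ with $a_g\neq0$ this length is
smaller. Multiply $a$ on the left and right by the elements of $\wt B$
given by $\alpha$ and $\beta$. By Lemma \ref{cross} for $N_\xi$ and
Corollary \ref{span}, we get
$$\sum_{g\in I_0}a''_gb_{hgh'}+\sum_{g\in J}c_gb_g ,$$
where $a''_g\ne0$, the set $J$ is finite, and $N_\xi(v_g)<r_0$ for $g\in J$.

Now take $\la\in C_\xi\cap\La$, multiply on the left by $t_{j\la}$, and
put $r=r_0+j(\xi,\la)$. By Lemma \ref{shift}, the first sum takes the
required form. If $j$ is large, then
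$$jN_{\xi'}(\la)+N_{\xi'}(v_g)<r\qquad(g\in J,\ \xi'\in\Xi).$$
Indeed, for $\xi'\in W\xi$ this says $N_\xi(v_g)<r_0$, and for
$\xi'\notin W\xi$ we have $N_{\xi'}(\la)<(\xi,\la)$. Since
$N=\max_{\xi'}N_{\xi'}$, Corollary \ref{span} gives
$t_{j\la}b_g\in F_{<r}H$ for $g\in J$.
\end{proof}

Let $\kappa$ be the volume of $\{v\mid N(v)\le1\}$ divided by the
covolume of $\La$.

\begin{theorem}\label{prime}
If $H$ is not flat, then $\GK H<d$. If $H$ is flat, for instance if
$H=H_u(G)$, then:
\begin{itemize}
\item[\rm(i)] $H$ is prime, $\GK H=d$, and $\GK(H/J)<d$ for each ideal
$J\ne0$;
\item[\rm(ii)] each left ideal $L\ne0$ has $\GK L=d$ and
$\mult(L)\ge\kappa$.
\end{itemize}
\end{theorem}

\begin{proof}
Give each coset of $\La$ a translation invariant total order. Suppose
that the $b_g$ satisfy a nontrivial relation. For each $\xi$ and each
coset, Lemma \ref{move} gives a relation $\sum_{g\in I}a'_g\bar b_g=0$ in
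$\gr H$. Let $g_1$ be the largest element of $I$. Applying $Z_\la$ with
$\la\in\overline C_\xi\cap\La$ expresses $\bar b_{\la g_1}$ through smaller
elements of the same degree. So $\gr H$ is spanned by the $\bar b_g$ which
are not of this form. The corresponding $v_g$ lie within a bounded
distance of the walls of the cones. Thus $\dim F_rH=O(r^{d-1})$.

Let $H$ be flat. Then $\dim F_rH\sim|W|\kappa r^d$. If $J\ne0$, then $H/J$
is a Hecke algebra which is not flat, so $\GK(H/J)<d$. If $J'J=0$ for
nonzero ideals $J,J'$, then $J$ is an $H/J'$-module. Both $J$ and $H/J$
then have dimension less than $d$, contrary to Proposition \ref{growth}.
This proves (i).

For (ii), apply the first assertion of Lemma \ref{move} to a nonzero
element of $L$. For each $\xi$ we get an element
$\bar a_\xi=\sum_{g\in I}a'_g\bar b_g$ of $\gr L$. The elements
$Z_\la\bar a_\xi$, with $\xi\in\Xi$ and $\la\in\overline C_\xi\cap\La$,
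have distinct largest terms and are linearly independent. The number of
them in degree at most $r$ is asymptotic to $\kappa r^d$.
\end{proof}

\subsection{}
Suppose that the stabilizer $G_o$ of a point $o\in X$ maps onto $W$. Let
$D$ be a small ball centered at $o$, and take $x\in D$. The paths in
$D\cap X_G$ define a subgroup $B_o$ of $B$; let $\wt B_o$ be its preimage
in $\wt B$. Call an idempotent $e\ne0$ of $H$ \emph{spherical} if
$\wt B_oe\subset\kk e$. For $H_n(u,t)$ one takes $o=0$, and the idempotent
of a one-dimensional representation of the cyclotomic Hecke algebra of
$G_o=S_n\ltimes\Z_\ell^n$, when it exists, is spherical.

\begin{corollary}\label{domain}
If $H$ is flat and $e$ is spherical, then $eHe$ is a Noetherian domain.
\end{corollary}

\begin{proof}
Corners of Noetherian rings are Noetherian. Take $y$ and the path from
$y$ to $x$ in $D$. As $x$ is generic, we may assume that each segment
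$[x,o']$, $o'\in Go$, lies in $X_G$ except possibly for $o'$.

Fix $r$, and let $y'\in D$ be such that $(x,y')$ is regular. Join $y$ to
$y'$ in $D\cap X_G$ by a path of length at most the diameter of $D$. By
Proposition \ref{straight}, $F_rH$ lies in the span of the paths
consisting of a segment $[x,gy']$ followed by a path in $gD$, where
$N(go-x)\le r+c$. The constant $c$ is independent of $r$ and $y'$. Only
finitely many points $o'=go$ occur. So if $y'$ is close enough to $o$,
each of these paths is homotopic to an initial piece of $[x,o']$ followed
by a path in $gD$. Those with the same $o'$ lie in one left coset of
$B_o$. Since $Go=o+\La$, we get $\dim(F_rH)e\le\kappa r^d(1+o(1))$.

Thus $He$ has multiplicity at most $\kappa$ in dimension $d$. By Theorem
\ref{prime}(ii) and additivity, the kernel and the image of an
endomorphism of $He$ cannot both be nonzero. Hence
$eHe\simeq{\rm End}_H(He)^{\rm op}$ is a domain.
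\end{proof}

\section{Bernstein inequality}\label{s4}

\subsection{}
In this section $\kk$ is algebraically closed and $U$ is a subgroup of
$\kk^\times$. Write (\ref{hecke}) as a polynomial equation for $\wt T$,
using $T^m=c\,\wt T^m$. We say that $H$ is \emph{of type $U$} if these
relations can be chosen so that $c\zeta^m\in U$ for every root $\zeta$.
The eigenvalues of $T^m$ on any module then lie in $U$. For example,
$H_u(G)$ is of type $U$ if $U$ contains all the $u_{Y,j}^{m_Y}/c_Y$.

Let $\iota$ be the largest rank of a subgroup $\La_0\subset\La$ with
$\omega(\La_0,\La_0)\subset U$.

\begin{theorem}\label{bern}
If $H$ is a Hecke algebra of type $U$, then $\GK M\ge d-\iota$ for every
nonzero $H$-module $M$.
\end{theorem}

The proof occupies \S\S\ref{s42}--\ref{s44}. We may assume that $M$ is
cyclic, say $M=Hm_0$.

\subsection{}\label{s42}
Let $\xi\in V$ be any unit vector. We use the notation of \S\ref{s23}
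with $\Xi=W\xi$, so that $N=N_\xi$ and $\xi\in C$. Let $W'$ be the
stabilizer of $\xi$ in $W$. Let $\wt G'$ be the preimage of $G'$ in
$\wt G$, and form $B'=\pi_1(X_{G'}/G')$ and $\wt B'$. The set $X_{G'}$ is
stable under translations by $V^{W'}$. The formula $\deg g=(\xi,gx-x)$
defines a homomorphism $G'\to\R$, and hence a grading of $\kk\wt B'$. We
will attach to $M$ a graded $\kk\wt B'$-module $M_\xi$.

Let $F_rM$ be the span of the $\el\g m_0$ with $\g\in\PP(x,y)$ polygonal
and $\ell_N(\g)\le r$, and put $\gr M=\bigoplus_{r\in\R}F_rM/F_{<r}M$. A
positive path in $X_G$ from $x$ to $gx$, $g\in G'$, together with a lift
of $g$, acts on $\gr M$ by an operator of degree $\deg g$. By Lemma
\ref{cross}, equivalent paths give the same operator.

The rational subspace $V^{W'}$ meets $C$. Choose $\la\in C$ in
$|W|\cdot\La^{W'}$. The positive path $z=[x,x+\la]$ is central in $B'$. Its
lift $\wt z$ commutes with $\wt B'$ up to a character of $G'$. This
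character is a $|W|$-th power, so $\wt z$ commutes with the lifts of
meridians. Let $Z$ be the operator of $\wt z$ on $\gr M$.

For a polygonal path $\g:[0,1]\to X$, put $\g^{(j)}(t)=\g(t)+tj\la$. This
path is positive for large $j$. If $\g$ represents an element of $B'$,
then $\g^{(j)}$ represents $z^j\g$. If moreover $\g$ is positive, then
$z^j\g$, $\g^{(j)}$ and $\g z^j$ are equivalent, as one sees by
reparametrizing the two summands separately. Hence $Z$ commutes with our
operators up to scalars. They therefore act on the quotient $\overline M$
of $\gr M$ by the elements killed by a power of $Z$, and $Z$ is injective
on $\overline M$.

Suppose that positive paths $\g,\g'$ are homotopic in $X_{G'}$. Choose a
piecewise linear homotopy and add $tj\la$ to it. This shows that $z^j\g$
and $z^j\g'$ are equivalent for large $j$. So $\g$ and $\g'$ act in the
same way on $\overline M$. We obtain an action on $\overline M$ of the
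semigroup $\wt B'_+\subset\wt B'$ of elements which have a positive
representative. Since $\wt B'=\bigcup_j\wt z^{-j}\wt B'_+$, the Ore
localization
$$M_\xi=\overline M[Z^{-1}]\supset\overline M$$
is a graded $\kk\wt B'$-module.

\begin{lemma}\label{res}
The action of $\kk\wt B'$ on $M_\xi$ factors through a Hecke algebra of
$\wt G'$ of type $U$.
\end{lemma}

\begin{proof}
Let $T'\in B'$ be a meridian around a mirror $Y$ of $G'$. Then $\xi$ is
parallel to $Y$, so $Y$ has the same pointwise stabilizer in $G$ and in
$G'$. The meridian is determined by a direction of rotation and a
polygonal path $\alpha$ from $x$ to a general point of $Y$, lying in
$X_{G'}$ apart from its endpoint. Replacing $\alpha$ by $\alpha^{(j)}$
does not change $T'$. So we may assume that $\alpha$ is positive. After a
small perturbation it also defines a meridian $T\in B$.

Prolong the last leg of $\alpha$ a little beyond $Y$, and continue by a
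positive path in $X_G$ to a point of $x+\La$. From this path form
$\g_0,\dots,\g_m$ as in the proof of Lemma \ref{cross}. They can all be
taken positive, because now $s$ preserves $C$. We have $\g_j=T^j\g_0$ in
$B$ and $\g_j=T'^j\g_0$ in $B'$. Multiply the relation (\ref{hecke}) for
$T$ on the right by a lift $\wt\g_0$ of $\g_0$, and pass to $\gr M$. We
find that the same relation for $T'$, multiplied by $\wt\g_0$, holds on
$\overline M$. All its terms commute with $\wt z$ up to the same scalar,
so it holds on $M_\xi$. There $\wt\g_0$ is invertible.
\end{proof}

\subsection{}
An infinite-dimensional module can be detected in at least one direction.

\begin{lemma}\label{nonzero}
If $\dim M=\infty$, then $M_\xi\ne0$ for some unit vector $\xi$.
\end{lemma}

\begin{proof}
The $b_gm_0$ span $M$. So there is a sequence $g_i$ with
$R_i=|v_{g_i}|\to\infty$ such that
\begin{equation}\label{new}
b_{g_i}m_0\notin\sum_{|v_h|<R_i}\kk\,b_hm_0 .
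\end{equation}
We may assume that the $g_i$ lie in one coset of $\La$, and that the unit
vectors $\xi_i=v_{g_i}/R_i$ tend to a limit $\xi$. Suppose that $M_\xi=0$.
The segment $[x,g_iy]$ is positive for large $i$, and its class in $\gr M$
is killed by a power of $Z$. Hence there is a positive path $\beta$ in
$X_G$ from $x$ to a point $y_1\in\La g_iy$ such that
\begin{equation}\label{dies}
\el\beta m_0\in\sum_j\kk\el{\beta_j}m_0,\qquad
\ell_N(\beta_j)<\ell_N(\beta),
\end{equation}
for finitely many polygonal paths $\beta_j$. We fix $\beta$ from now on.

Choose a large $L$ with $p=y_1-L\xi\in X_G$. The path
$\alpha(t)=\beta(1-t)-(1-t)L\xi$ goes from $p$ to $x$ in $X_{G'}$ and is
positive. Moreover, $\alpha\beta$ is equivalent to $[p,y_1]$. Indeed, for
$0\le\theta\le1$, follow the path
$t\mapsto\beta(1-t(1-\theta))-(1-t)L\xi$ and then $\beta|_{[\theta,1]}$.
Perturb $\alpha$ so that it lies in $X_G$.

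Choose $0<\ve<L$ such that the ball of radius $2\ve$ around $p$ lies in
$X_G$. The translate of $[x,g_iy]$ which ends at $y_1$ passes through
$$p_i=y_1-L\xi_i\qquad\text{and}\qquad p'_i=y_1-(L-\ve)\xi_i .$$
For large $i$ these points are in the ball. The path
$\sigma_i=[p,p'_i][p'_i,y_1]$ then lies in $X_G$, is positive, and is
equivalent to $[p,y_1]$. The points $p'$ of the ball with
$[p',y_1]\subset X_G$ form a semialgebraic set, which has finitely many
components. Passing to a subsequence, we may thus assume that all the
$\sigma_i$ are homotopic in $X_G$ to one of them, say $\sigma$. Then
$[x,g_iy]$ is homotopic to $\alpha_i\sigma$, where $\alpha_i$ starts at
$x$ and has the two legs $(R_i-L)\xi_i$ and $p-p_i$.

Apply Lemma \ref{cross} to $\sigma$ and $\alpha\beta$, which have
$N$-length $L$, and then use (\ref{dies}). We get a finite set
$\Delta\subset\PP(p,y)$, independent of $i$, such that
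$$b_{g_i}m_0\in\sum_{\delta\in\Delta}\kk\el{\alpha_i\delta}m_0,
\qquad\ell_N(\delta)<L\quad(\delta\in\Delta).$$
By Corollary \ref{span} and (\ref{new}), there are $h_i\in G$ and
$\delta_i\in\Delta$ with $|v_{h_i}|\ge R_i$ and
$[x,h_iy]\preceq\alpha_i\delta_i$. We may assume that $\delta_i=\delta$ is
constant and that $\eta_i=v_{h_i}/|v_{h_i}|$ tends to a limit $\eta$. The
gauge $N_{\eta_i}$ gives
\begin{equation}\label{est}
R_i\le N_{\eta_i}(v_{h_i})\le
(R_i-L)N_{\eta_i}(\xi_i)+|p-p_i|+\ell_{N_{\eta_i}}(\delta).
\end{equation}
Dividing by $R_i$ and taking the limit, we get $N_\eta(\xi)\ge1$. As $\xi$
and $\eta$ are unit vectors, $\eta\in W\xi$, and so $N_\eta=N$. Since
$N_{\eta_i}(\xi_i)\le1$, inequality (\ref{est}) also gives
$L\le|p-p_i|+\ell_{N_{\eta_i}}(\delta)$. In the limit
$L\le\ell_N(\delta)$, a contradiction.
\end{proof}

\subsection{}\label{s44}
We prove Theorem \ref{bern} by induction on $d$, the case $d=0$ being
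trivial.

Suppose first that $\dim M=r$ is finite. The commutator of two elements
of $\wt B$ lying over $\la,\mu\in\La$ equals $\omega(\la,\mu)p$ for some
$p\in P$. It has determinant $1$ on $M$. The determinant of $p$ lies in
$U$, because the loops $T^m$ generate $P$. So $\omega(r\La,r\La)\subset U$.
Thus $\iota=d$ and there is nothing to prove.

Otherwise, take $\xi$ as in Lemma \ref{nonzero}. Let $G''$ be the kernel
of $\deg:G'\to\R$. Its lattice is $\La''=\La\cap\xi^\perp$. Let $V''$ be
the span of $\La''$, and put $c=d-\dim V''\ge1$. For $w\in W'$ we have
$(w-1)\La\subset\La''$. So $G'$ acts on $X/V''$ by translations. If
$g\in G''$, then $g^{|W|}\in\La''$, and hence $g$ acts trivially on
$X/V''$. Thus $X=X''\times V''^\perp$, where $X''=x+V''$, and $G''$ acts on
the first factor as a crystallographic group. Every element of $G'$ with
a fixed point lies in $G''$, so $X_{G'}=X''_{G''}\times V''^\perp$.
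Therefore the group $\wt B''$ attached to $G''$ is the kernel of $\deg$ on
$\wt B'$, and its meridians are meridians of $G'$.

Let $\bar m\in\overline M$ be nonzero and homogeneous. By Lemma \ref{res},
$M''=\kk\wt B''\bar m$ is a module over a Hecke algebra of type $U$ for
$G''$. Its pairing is the restriction of $\omega$ to $\La''$. By induction,
$$\GK M''\ge d-c-\iota .$$
It remains to show that $\GK M\ge\GK M''+c$.

Let $E\subset\wt B''$ be a finite set containing $1$. The group
$(\xi,\La)$ has rank $c$, so there are $f_1,\dots,f_c\in\wt B'$ with
rationally independent degrees. Put $S=E\cup\{f_1,\dots,f_c\}$. The spaces
$f_1^{j_1}\cdots f_c^{j_c}\,\kk E^j\bar m$ lie in distinct degrees. Hence
$$j^c\dim\kk E^j\bar m\le\dim\kk S^{(c+1)j}\bar m .$$
Choose $i$ with $\wt z^{\,i}S\subset\wt B'_+$, and let $S_+\subset H$ be
the finite set given by positive representatives of these elements. Let
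$m_1\in M$ represent $\bar m$. Passing to classes in $\gr M$ cannot
increase the dimension of a subspace, so
$$\dim\kk S^j\bar m=\dim\kk(\wt z^{\,i}S)^j\bar m\le\dim\kk S_+^jm_1 .$$
The two inequalities give $\GK M\ge\GK M''+c$, and Theorem \ref{bern}
follows. \qed

\subsection{}
We finish by applying the inequality to bimodules.

\begin{theorem}\label{simple}
Let $H\ne0$ be a Hecke algebra of type $U$. Suppose that $\omega=q^\phi$,
where $\phi$ is a nondegenerate alternating integral form on $\La$ and no
positive power of $q\in\kk^\times$ lies in $U$. Then:
\begin{itemize}
\item[\rm(i)] every nonzero $H$-module $M$ has $\GK M\ge d/2$;
\item[\rm(ii)] a finitely generated module with $\GK M=d/2$ has finite
length;
\item[\rm(iii)] $H$ is a simple Noetherian algebra.
\end{itemize}
\end{theorem}

\begin{proof}
A subgroup $\La_0$ with $\omega(\La_0,\La_0)\subset U$ is isotropic for
$\phi$. So $\iota\le d/2$, and Theorem \ref{bern} gives (i). In (ii), all
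nonzero subquotients of $M$ have dimension $d/2$. By Proposition
\ref{growth}, their multiplicities are additive and bounded below by a
positive constant.

For (iii), let $G\times G$ act on $X\times X$. Its mirrors are the
$Y\times X$ and $X\times Y$, and its braid group is $B\times B$. So
$H\otimes H^{\rm op}$ is a Hecke algebra of type $U$ for $G\times G$, with
pairing $q^{\phi\oplus(-\phi)}$. Let $J\ne H$ be an ideal. By (i), the
bimodule $H/J$ has dimension at least $d$, and this is also its dimension
as an algebra. By Theorem \ref{prime}, $H/J$ is flat. Thus the spanning
set $\{b_g\}$ of $H$ is linearly independent modulo $J$, so $J=0$.
Noetherianity is Theorem \ref{noeth}.
\end{proof}

\begin{example}
Let $H=H_n(u,t)$, so that $\La=(\Z^2)^n$ and $d=2n$. This algebra is
nonzero by Corollary \ref{flat}. We compute $\omega$ by Example \ref{exu}.
The mirrors with parameters $t,-t^{-1}$ have $c_Y=1$. The torus $\C/\Z^2$
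has $\ell/m_k$ points over the $k$-th cone point. Hence a parallelogram
with sides $\la,\mu$ has total intersection number
$(\ell/m_k)\sum_i\det(\la_i,\mu_i)$ with the corresponding mirrors. The
signs in the $c_Y$ cancel, because $\sum_k(m_k-1)\ell/m_k=2\ell$. Therefore
$$\omega(\la,\mu)=q^{-\sum_i\det(\la_i,\mu_i)},$$
with $q$ as in \S\ref{s12}. For $U$ we may take the group generated by
$-1$, $t$ and the ratios $u_{kj}/u_{kj'}$. The generator $-1$ does not
affect whether $U$ contains a positive power of $q$. So Theorem
\ref{simple} gives the statement at the end of \S\ref{s12}.
\end{example}

\end{document}
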